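# The initial value problem for the sGmKdV hierarchy with nondecaying data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the initial value problem for the real equations of the combined sine-Gordon and modified Korteweg–de Vries (sGmKdV) hierarchy without assuming that the data are algebro-geometric, periodic, decaying, or small. Let the datum $u^{(0)}$ have bounded derivatives, and let $\cos u^{(0)}$ have uniformly nonzero averages. Then a local solution with bounded derivatives exists if and only if an explicit recursion has a bounded solution. The solution is then unique and global, and a linear integral equation replaces the theta function formula. This covers large smooth quasi-periodic data with Diophantine frequencies, and the Diophantine condition is sharp. For real algebro-geometric data on an arbitrary, possibly singular, curve we prove that the solution is unique and remains algebro-geometric.

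## 1. Introduction

We have two goals. The first is to decide which nondecaying initial data give rise to a solution of the sGmKdV hierarchy. The second is to construct that solution for all times and prove its uniqueness. In real form the problem reads

$$u_{xt}=\mathcal P(u)_x+\sin u,\qquad u(x,0)=u^{(0)}(x),\quad x\in\mathbb R,\tag{1.1}$$

where $\mathcal P$ is any real linear combination of mKdV differential polynomials. The case $\mathcal P=0$ is the sine-Gordon equation in light-cone coordinates, and $\mathcal P=-u_{xxx}-\frac12u_x^3$ gives the equation of Konno, Kameyama, and Sanuki [KKS].

Gesztesy and Holden [GH97] (see also [GH03, Ch. 2]) introduced the hierarchy and expressed its algebro-geometric solutions in terms of theta functions. Their data solve a stationary equation of the hierarchy and thus form finite-dimensional families. They assume in addition that the stationary equation holds at all times, that the curve is nonsingular, and that the auxiliary divisors are nonspecial. Global regularity of real finite-gap solutions is classical; see [Wr] for a recent treatment.

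Beyond this class, the obstacle is that $t=0$ is characteristic. Solving for $u_t$ requires a primitive of $\sin u$, and this constrains the data. For decaying data see [AKNS], [KN], [PS], and for half-lines see [Sa], [Ka]. Periodic data have been treated near equilibrium in [Wi], and by Dubrovin equations for periodic Dirac operators in [KNH]. General nondecaying data were first handled for the KdV hierarchy by Kotani [Ko]. The closest work to ours is that of Kotani, Wang, Xu, and Zhang [KWXZ], who construct global flows of the NLS hierarchies for bounded smooth data. Their flows have polynomial dispersion and need no constraints. The term $\sin u$ produces a pole of the dispersion on the spectral axis and is outside their framework. We know of no earlier existence or uniqueness theorem for (1.1) with general quasi-periodic data, even for $\mathcal P=0$.

We seek solutions all of whose derivatives are bounded in $x$. Suppose that

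$$\inf_{x\in\mathbb R}\Big|\int_x^{x+L}\cos u^{(0)}\,dx'\Big|>0\quad\text{for some }L>0.\tag{1.2}$$

Our principal result, Theorem 4.4, states that (1.1) is locally solvable if and only if the recursion

$$m_{1,x}=-\tfrac12\sin u,\qquad m_{j+1,x}=-m_j\cos u+\tfrac12\sin u\sum_{i=1}^{j-1}m_im_{j-i},\quad j\ge1,\tag{1.3}$$

with $u=u^{(0)}$, has a solution in bounded real functions. This criterion is the same for every member of the hierarchy. When it holds, the solution is unique and global. For smooth quasi-periodic data with Diophantine frequencies, the two conditions reduce to the requirement that the mean of $e^{iu^{(0)}}$ be real and nonzero (Theorem 5.1). For real algebro-geometric data, neither (1.2) nor the additional assumptions of [GH97] are needed (Theorem 5.2). We do not treat complex-valued solutions. If (1.2) fails, we obtain only sufficient conditions for existence and for uniqueness.

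Several ideas come from earlier work. Weyl asymptotics close to the spectral axis at infinity, and the use of positivity and compactness to obtain uniform bounds, appear in [KWXZ]. Factorization at two singular points for the sine-Gordon equation goes back to Krichever [Kr], and the time evolution of its Weyl functions was used by Sakhnovich [Sa]. We also use the $\bar\partial$-method [BC], nonanalytic extensions as in [MM], and a version of Zhou's vanishing argument [Zh]. The new ingredient is the analysis at the second singular point. There the formal series defined by (1.3) is realized by an exact Riccati solution on two discs tangent to the spectral axis, and outside these discs the sine-Gordon exponential is bounded.

Section 2 sets up the hierarchy. Section 3 constructs the Riccati solutions that replace the meromorphic function $\phi$ of [GH97]. Section 4 solves the time-dependent problem, and Section 5 treats quasi-periodic and algebro-geometric data. Appendix A proves solvability of the integral equation, and Appendix B contains an estimate on the spectral curve.

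## 2. The real sGmKdV hierarchy

Put

$$\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},$$

$$R(u)=e^{uJ/2},\qquad S(u)=R(u)\sigma_3R(u)^{-1}=\sigma_3\cos u+\sigma_1\sin u .$$

For a function of the spectral parameter $k$ write $f^-(k)=f(-k)$, and call $f$ *real* if $\overline{f(\bar k)}=f(k)$. A matrix function $M$ is *twisted* if it is real and $JM^-J^{-1}=M$. Set $M^\dagger(k)=M(-\bar k)^*$. A twisted $M$ with determinant one satisfies $M^\dagger=M^{-1}$.

Let $X$ be traceless and twisted, so that $X_{11}^-=-X_{11}$ and $X_{12}^-=-X_{21}$. Let $\partial$ be the derivative in $x$ or $t$ associated with $X$. For a real function $m$ with $|m|\le\frac12$, or a real formal series without constant term, define

$$e_X(m)=\partial m-X_{21}+2X_{11}m+X_{12}m^2,\qquad b_X(m)=2(X_{11}+X_{12}m),$$

$$N[m]=\nu\begin{pmatrix}1&-m^-\\ m&1\end{pmatrix},\qquad \nu=(1+mm^-)^{-1/2}.$$

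Thus $e_X(m)=0$ is the Riccati equation of $\partial\Psi=X\Psi$. The matrix $N[m]$ is twisted and has determinant one.

**Lemma 2.1.** *(i) With $N=N[m]$, $e=e_X(m)$, and $\delta=\frac12b_X(m)-\nu^2m^-e-\partial\ln\nu$,*

$$N^{-1}(XN-\partial N)=\begin{pmatrix}\delta&\nu^2e^-\\-\nu^2e&-\delta\end{pmatrix}.\tag{2.1}$$

*(ii) If $e_X(m)=e_X(\tilde m)=0$, $b=b_X(m)$, and $\tilde b=b_X(\tilde m)$, then*

$$\partial\ln(1+\tilde mm^-)=-\tfrac12(\tilde b+b^-),\qquad \partial(\tilde m-m)=-\tfrac12(\tilde b+b)(\tilde m-m).\tag{2.2}$$

*(iii) If $\partial_x-X$ and $\partial_t-Z$ commute, then for every $m$,*

$$\partial_te_X+b_Ze_X=\partial_xe_Z+b_Xe_Z,\qquad \partial_tb_X-\partial_xb_Z=2(X_{12}e_Z-Z_{12}e_X).\tag{2.3}$$

*Proof.* For $v=(1,m)^\top$ and $w=(0,1)^\top$ one has

$$(\partial-X)v=-\tfrac12b_Xv+e_Xw,\qquad(\partial-X)w=-X_{12}v+\tfrac12b_Xw .$$

The first relation gives the first column of (2.1). The second column follows because the matrix is twisted and traceless. Part (ii) follows by substituting the Riccati equations. For (iii), apply the commutator to $v$ and compare the coefficients of $w$ and $v$. ∎

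For real $u$ let

$$U=\tfrac12(k\sigma_3+u_xJ).$$

The equation $e_U(m)=m_x+km-\frac12u_x(1+m^2)=0$ has a unique formal solution $\mathsf m^\infty=\sum_{j\ge1}m_j^\infty k^{-j}$. Its coefficients are real differential polynomials in $u_x$. By (2.1), the series $W=N[\mathsf m^\infty]\sigma_3N[\mathsf m^\infty]^{-1}$ satisfies

$$W_x=[U,W],\qquad W^2=I,\qquad W=\sigma_3+O(k^{-1}).\tag{2.4}$$

These properties determine $W$: the leading coefficient of the difference of two such series both commutes and anticommutes with $\sigma_3$. We have $W=A\sigma_3+B\sigma_1+DJ$ with $A,B$ even and $D$ odd in $k$, and

$$A_x=-u_xB,\qquad B_x=u_xA-kD,\qquad D_x=-kB .$$

In particular, $D=u_xk^{-1}+(u_{xxx}+\frac12u_x^3)k^{-3}+\cdots$.

Fix $r\in\mathbb N_0$ and a real odd polynomial $p$ of degree $2r-1$, with $p=0$ if $r=0$. Let $\mathcal P(u)=\mathcal P_p(u)$ be the constant term of $pD$. With $(\cdot)_+$ denoting the polynomial part, put

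$$V=\tfrac12\big((pW)_++k^{-1}S(u)\big),\qquad\theta(k)=\tfrac12\big(p(k)+k^{-1}\big).$$

Both $U$ and $V$ are twisted. By (2.4), the polynomial $\partial_x(pW)_+-[U,(pW)_+]$ is bounded at infinity. It therefore equals its value $\mathcal P(u)_xJ$ at $k=0$. Since $S_x=\frac12u_x[J,S]$ and $[\sigma_3,S]=-2J\sin u$, we obtain

$$U_t-V_x+[U,V]=\tfrac12\big(u_{xt}-\mathcal P(u)_x-\sin u\big)J.\tag{2.5}$$

**Remark 2.2.** With $z=-k^2/4$, the series $F=A-iB$, $H=A+iB$, and $G=2D/k$ satisfy the relations (2.4) of [GH97], and $zG^2+FH=1$. Hence the coefficient of $k^{-2j-1}$ in $D$ is $\frac12(-4)^{j+1}\hat g_j$ in the notation of that paper. Equation (1.1) is thus its $r$th equation with real integration constants, $\alpha=\beta\in\mathbb R\setminus\{0\}$, $t_r=it/(4\alpha)$, and $\mathcal P=g_{r-1}/(2\alpha)$.

## 3. The stationary formalism

Throughout this section $u=u(x)$ is real and $u_x\in C_b^\infty(\mathbb R)$, the space of functions that are bounded together with all derivatives. Near $k=0$ we use the gauge

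$$U^0=R(u)^{-1}UR(u)-R(u)^{-1}R(u)_x=\tfrac k2S(-u).$$

A series $\mathsf m^0=\sum_{j\ge1}m_jk^j$ solves $e_{U^0}(\mathsf m^0)=0$ exactly when (1.3) holds. In that case

$$b_{U^0}(\mathsf m^0)=\sum_{j\ge1}b_jk^j,\qquad b_1=\cos u,\quad b_{j+1}=-m_j\sin u .$$

**Definition 3.1.** The function $u$ is *compatible* if (1.3) has a solution in bounded real functions $m_j$. These then lie in $C_b^\infty(\mathbb R)$. It has *order* $\ell\in\mathbb N$ if this solution can be chosen so that $b_1,\dots,b_{\ell-1}$ have bounded primitives and, for one choice of sign and some $c,C>0$,

$$\pm\int_{x'}^xb_\ell\ge c(x-x')-C,\qquad x'\le x.\tag{3.1}$$

A compatible function has order one exactly when it satisfies (1.2). By (2.2) with $\tilde m=m$, the coefficients of even powers of $k$ in $b_{U^0}(\mathsf m^0)$ and $b_U(\mathsf m^\infty)$ have bounded primitives. In particular, $\ell$ is odd.

**Lemma 3.2.** *If $u$ has order $\ell$ for some $\ell$, then (1.3) has only one bounded real solution.*

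*Proof.* Let $m$ be the series of Definition 3.1 and $\tilde m\ne m$ another one with bounded coefficients. The second identity in (2.2) shows that $\tilde m-m=ak^n(1+O(k))$ with a constant $a\ne0$. The formal logarithm of the last factor has bounded coefficients, so all coefficients of $\tilde b+b$ have bounded primitives. By the first identity in (2.2), the same holds for $\tilde b+b^-$ and $b+b^-$. It therefore holds for $b$, contradicting (3.1). ∎

We allow $u$ to depend smoothly on a parameter $s$ in a closed, possibly unbounded, box in $\mathbb R^d$. We then require that all $(x,s)$-derivatives of $u$ of positive order be bounded, that the $m_j$ be bounded with all $(x,s)$-derivatives, and that the bounds in Definition 3.1 be uniform in $s$.

Let $\zeta=k$ near $0$ and $\zeta=1/k$ near $\infty$. For a function of $(k,x,s)$, the notation $f=O(\zeta^n)$ means that $f$ and each of its $(x,s)$-derivatives is bounded by a constant times $|\zeta|^n$. Asymptotic expansions $f\sim\mathsf m$ are understood in this sense, and $f$ is *flat* if $f\sim0$. For small $\varepsilon>0$ put

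$$\Omega^\infty=\{|k|>1/\varepsilon,\ |\operatorname{Re}k|>|k|^{-2r}\},\qquad\Omega^0_\ell=\{|k|<\varepsilon,\ |\operatorname{Re}(k^\ell)|>|k|^{\ell+1}\}.$$

**Lemma 3.3.** *Let $(X,\mathsf m,\Omega)$ be $(U,\mathsf m^\infty,\Omega^\infty)$ or, if $u$ has order $\ell$, $(U^0,\mathsf m^0,\Omega^0_\ell)$. For small $\varepsilon$ the equation $e_X(m)=0$ has a real solution $m\sim\mathsf m$ on $\Omega\times\mathbb R$ which is holomorphic in $k$. Any two such solutions agree for small $\zeta$. Moreover, for $k\in\Omega$ the equation $f_x+b_X(m)f=0$ has no nonzero bounded solution.*

*Proof.* Let $q=2r+1$ at $\infty$ and $q=\ell+1$ at $0$. For $K>2q$ let $m^{[K]}$ be the sum of the first $K$ terms of $\mathsf m$. Then $e_X(m^{[K]})=O(\zeta^K)$, and $b^{[K]}=b_X(m^{[K]})$ is a partial sum of $b_X(\mathsf m)$. Recall that the even terms of this sum have bounded primitives.

At infinity we use $|\operatorname{Re}k^{-j}|\le j|k|^{-j-1}|\operatorname{Re}k|$ for odd $j$. For $x'\le x$ this gives

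$$\Big|\operatorname{Re}\int_{x'}^xb^{[K]}-(x-x')\operatorname{Re}k\Big|\le C|k|^{-2}|\operatorname{Re}k|(x-x')+C .$$

At zero, $b_1,\dots,b_{\ell-1}$ and $b_{\ell+1}$ have bounded primitives, so

$$\Big|\operatorname{Re}\int_{x'}^xb^{[K]}-\operatorname{Re}(k^\ell)\int_{x'}^xb_\ell\Big|\le C|k|^{\ell+2}(x-x')+C .$$

In both cases, for small $\zeta$ and with a sign that is locally constant on $\Omega$,

$$\pm\operatorname{Re}\int_{x'}^xb^{[K]}\ge c|\zeta|^q(x-x')-C .$$

Hence $\partial_x+b^{[K]}\colon C^1_b(\mathbb R)\to C_b(\mathbb R)$ is bijective. Its inverse $\mathcal G$ is given by integration from $\mp\infty$, is holomorphic in $k$, and has norm at most $C|\zeta|^{-q}$ on $C_b(\mathbb R)$.

The function $m=m^{[K]}+d$ solves the Riccati equation if and only if

$$d=-\mathcal G\big(e_X(m^{[K]})+X_{12}d^2\big).\tag{3.2}$$

Since $X_{12}$ is bounded, the right-hand side is a contraction of the ball $\|d\|_\infty\le|\zeta|^{q+1/2}$ for small $\zeta$. Its fixed point is real, is holomorphic in $k$, and satisfies $\|d\|_\infty\le C|\zeta|^{K-q}$. By a Neumann series, the operator

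$$\partial_x+b_X(m)=\partial_x+b^{[K]}+2X_{12}d$$

also has an inverse of norm at most $C|\zeta|^{-q}$. This proves the last assertion.

The function $d$ is smooth in $x$ by the differential equation, and in $s$ by the implicit function theorem. Differentiating the equation and applying the inverse of $\partial_x+b_X(m)$ gives, by induction on the multi-index $\alpha$,

$$\|\partial^\alpha_{x,s}d\|_\infty\le C_\alpha|\zeta|^{K-q-q|\alpha|}.$$

Uniqueness of the fixed point shows that different $K$ give the same $m$ for small $\zeta$. Since $K$ is arbitrary, $m\sim\mathsf m$. Finally, any solution with this expansion lies in the ball for small $\zeta$, which proves uniqueness. ∎

We write $m^\infty$ and $m^0$ for these solutions. A compatible function is called *admissible* if $e_{U^0}(m)=0$ has a real solution $m^0\sim\mathsf m^0$, holomorphic in $k$, on

$$\Omega_1^0=\{|k|<\varepsilon,\ |\operatorname{Re}(1/k)|>1\}.$$

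By Lemma 3.3, functions of order one are admissible. So are those for which $\mathsf m^0$ converges in a disc, uniformly in $x$.

## 4. The time-dependent formalism

Let $\mathcal I\ni0$ be an interval of positive length. We denote by $\mathcal B(\mathcal I)$ the set of real $u\in C^\infty(\mathbb R\times\mathcal I)$ whose derivatives of positive order are bounded on $\mathbb R\times\mathcal I'$ for each compact $\mathcal I'\subseteq\mathcal I$. From now on $O(\cdot)$ and flatness also include $t$-derivatives, locally uniformly in $t$.

**Lemma 4.1.** *Let $u\in\mathcal B(\mathcal I)$ solve (1.1), with $\mathcal I$ compact. Then $u(\cdot,t)$ is compatible for each $t\in\mathcal I$. If $u^{(0)}$ has order $\ell$, then so does $u$, regarded as a family with parameter $t$.*

*Proof.* The matrix $V^0=R(u)^{-1}VR(u)-R(u)^{-1}R(u)_t$ is the sum of $\frac1{2k}\sigma_3$ and a polynomial in $k$ whose coefficients are bounded with all derivatives. Therefore $e_{V^0}(m)=0$ determines recursively a real series $\mathsf m^0=\sum_{j\ge1}m_jk^j$ whose coefficients are bounded with all derivatives.

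By (2.3) and (2.5), the series $e=e_{U^0}(\mathsf m^0)$ satisfies $e_t+b_{V^0}e=0$. Since $b_{V^0}=k^{-1}+\cdots$, it cannot have a lowest nonzero coefficient. So $e=0$, which is compatibility.

Now (2.3) gives $\partial_tb_{U^0}=\partial_xb_{V^0}$. Hence $\int_{x'}^x\big(b_j(\cdot,t)-b_j(\cdot,0)\big)$ is bounded uniformly in $x',x,t$. Together with Lemma 3.2 at $t=0$, this proves the second claim. ∎

**Lemma 4.2.** *If $u^{(0)}$ has order $\ell$ for some $\ell$, then (1.1) has at most one solution in $\mathcal B(\mathcal I)$.*

*Proof.* We may assume that $\mathcal I$ is compact. Let $u$ be a solution. By Lemmas 4.1 and 3.3 we obtain $m^\infty$ and $m^0$, smooth in $t$. The functions $e_V(m^\infty)$ and $e_{V^0}(m^0)$ are bounded in $x$. By (2.3) they solve the homogeneous equation in Lemma 3.3, so they vanish.

Put $\mathcal F=N[m^\infty]$ on $\Omega^\infty$ and $\mathcal F=R(u)N[m^0]$ on $\Omega^0_\ell$. Then (2.1) gives

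$$V\mathcal F-\mathcal F_t=\delta\,\mathcal F\sigma_3$$

with a scalar $\delta$. At infinity $V=\theta\mathcal F\sigma_3\mathcal F^{-1}+O(1/k)$ and $\mathcal F_t=O(1/k)$, so $\delta=\theta+O(1/k)$. In the same way, $\delta=\theta+O(1)$ at zero.

Fix $x$ and let $\Phi_t=V\Phi$ with $\Phi|_{t=0}=I$. Then

$$\Phi(t)\mathcal F(0)e^{-t\theta\sigma_3}=\mathcal F(t)\exp\Big(\sigma_3\int_0^t(\delta-\theta)\,dt'\Big).\tag{4.1}$$

The right-hand side has determinant one, is bounded on $\Omega^0_\ell\cup\Omega^\infty$, and tends to $I$ at infinity.

Let $\tilde u$ be a second solution. By Lemmas 3.2 and 3.3 it has the same $\mathcal F(0)$, after decreasing $\varepsilon$. Thus $\Xi=\Phi\tilde\Phi^{-1}$ is bounded on $\Omega^0_\ell\cup\Omega^\infty$ and tends to $I$ at infinity there. It is holomorphic in $\mathbb C\setminus\{0\}$, and Gronwall's inequality gives

$$\|\Xi\|\le\exp\big(C(|k|^{-1}+|k|^{2r})\big).$$

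Near $0$ and $\infty$, the complement of $\Omega^0_\ell\cup\Omega^\infty$ lies in finitely many arbitrarily narrow sectors. By the Phragmén–Lindelöf principle $\Xi$ is bounded, so $\Xi=I$. Hence $V=\tilde V$, and the residues at $k=0$ give $S(u)=S(\tilde u)$. By continuity, $u=\tilde u$. ∎

We turn to existence. Let $u^{(0)}$ be admissible, let $U^{(0)}$ be its matrix $U$, and write $\bar\partial=\partial/\partial\bar k$. Fix an even smooth $\chi\colon\mathbb R\to[0,1]$ which equals one on $[-2,2]$ and is supported in $[-3,3]$.

At either puncture, Borel's construction

$$\hat m=\sum_{j\ge1}m_j\zeta^j\chi(|\zeta|/\varepsilon_j),$$

with the coefficients of the relevant series $\mathsf m$ and with $\varepsilon_j\downarrow0$ sufficiently fast, gives a real function on a full punctured disc such that $\hat m\sim\mathsf m$ and $\bar\partial\hat m$ is flat. We glue it to the exact solution $m$ by setting

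$$\mu=\hat m+\rho\,(m-\hat m),\qquad\rho^0=1-\chi(\operatorname{Re}k^{-1}),\qquad\rho^\infty=1-\chi(|k|^{2r}\operatorname{Re}k).$$

Since $m-\hat m$ is flat and $\bar\partial\rho$ grows at most like a power of $1/|\zeta|$, we have $\mu\sim\mathsf m$, and both $\bar\partial\mu$ and $e_X(\mu)$ are flat. For $|\zeta|\le\varepsilon/3$ these two functions vanish outside

$$\Sigma=\{\tfrac\varepsilon3\le|k|\le\tfrac3\varepsilon\}\cup\{0<|k|\le1,\ |\operatorname{Re}k^{-1}|\le3\}\cup\{|k|\ge1,\ |\operatorname{Re}k|\le3|k|^{-2r}\}.$$

Because $p$ is real and odd of degree less than $2r$,

$$\sup_{\Sigma}|\operatorname{Re}\theta|<\infty.\tag{4.2}$$

Take $\varepsilon$ so small that $|\mu|\le\frac12$. With $\chi_0=\chi(6|k|/\varepsilon)$ and $\chi_\infty=\chi(6/(\varepsilon|k|))$, define

$$\mathcal N=R(\chi_0u^{(0)})\,N[\chi_0\mu^0+\chi_\infty\mu^\infty].$$

This matrix is twisted and has determinant one. It tends to $I$ at $\infty$ and to $R(u^{(0)})$ at $0$. By the preceding remarks and (2.1), it has two further properties.

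(a) $\mathcal N^{-1}\bar\partial\mathcal N$ vanishes outside $\Sigma$ and is flat at $0$ and $\infty$.

(b) Near the punctures, $\mathcal N^{-1}(U^{(0)}\mathcal N-\mathcal N_x)=\delta\sigma_3+\Lambda$, where $\Lambda$ is flat and vanishes outside $\Sigma$. Here $\delta=\frac k2+O(1/k)$ at $\infty$ and $\delta=O(k)$ at $0$.

**Theorem 4.3.** *Assume that $u^{(0)}$ is admissible, and set*

$$Q=e^{t\theta\sigma_3}\,\mathcal N^{-1}(\bar\partial\mathcal N)\,e^{-t\theta\sigma_3}.$$

*For all $(x,t)\in\mathbb R^2$ the equation*

$$Y(k)=I+\frac1\pi\iint_{\mathbb C}\frac{Y(k')Q(k')}{k-k'}\,d^2k'\tag{4.3}$$

*has a unique solution that is continuous on the Riemann sphere. The formula*

$$u(x,t)=-2i\ln\big(Y_{11}(0,x,t)+iY_{21}(0,x,t)\big),\tag{4.4}$$

*with the continuous branch equal to $u^{(0)}$ at $t=0$, defines a solution $u\in\mathcal B(\mathbb R)$ of (1.1). If $u^{(0)}$ depends on a parameter $s$ as in Section 3, then $u$ is smooth in $(x,t,s)$.*

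*Proof.* *The integral equation.* The matrix $E=\mathcal Ne^{-t\theta\sigma_3}$ is twisted and has determinant one, and $Q=E^{-1}\bar\partial E$. From $E^\dagger=E^{-1}$ and $\bar\partial(E^\dagger)=-(\bar\partial E)^\dagger$ we get $Q^\dagger=Q$. By (a) and (4.2), $Q$ is flat at both punctures. Lemma A.1 therefore provides a unique $Y$. It satisfies $\bar\partial Y=YQ$ and $Y(\infty)=I$.

It follows that $\Phi=YE^{-1}$ is holomorphic in $\mathbb C\setminus\{0\}$. By Liouville's theorem, $\det Y=\det\Phi=1$. Liouville's theorem also shows that $\Phi$ is the only holomorphic matrix function on $\mathbb C\setminus\{0\}$ for which $\Phi E$ is bounded and tends to $I$ at infinity.

This characterization shows that $\Phi$ is twisted, that $\Phi=I$ at $t=0$, and that $\Phi$ depends only on the germs of $\mathcal N$ at the punctures. In particular $Y(0)$ is real, commutes with $J$, and has determinant one. So $Y(0)=R(u)$ with $u$ real. This is (4.4), and $u(\cdot,0)=u^{(0)}$.

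*Uniform bounds.* Near a given $(x,s)$ we may subtract a multiple of $4\pi$ from $u^{(0)}$ in the definition of $\mathcal N$, so as to make $|u^{(0)}|\le3\pi$. This changes neither the germs of $\mathcal N$ nor those of $Y$. With this choice, all $(x,t,s)$-derivatives of $Q$ are bounded by constants times $(|k|+|k|^{-1})^{-n}$ for every $n$. The constants are uniform in $(x,s)$ and locally uniform in $t$.

The uniform estimate in Lemma A.1 now shows that $Y$ is smooth in $(x,t,s)$, with derivatives bounded in the same uniform sense. Thus $u\in\mathcal B(\mathbb R)$. Since $YQ$ is flat, expanding the Cauchy kernel in (4.3) gives complete asymptotic expansions of $Y$ in powers of $k$ at $0$ and of $1/k$ at $\infty$. They may be differentiated in $x$ and $t$.

*The zero-curvature equation.* The matrices

$$\tilde U=\Phi_x\Phi^{-1}+\Phi U^{(0)}\Phi^{-1},\qquad\tilde V=\Phi_t\Phi^{-1}$$

are holomorphic in $\mathbb C\setminus\{0\}$. By (b) and (4.2), near the punctures,

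$$\tilde U=Y_xY^{-1}+\delta\,Y\sigma_3Y^{-1}+\text{flat terms},\qquad\tilde V=Y_tY^{-1}+\theta\,Y\sigma_3Y^{-1}.\tag{4.5}$$

So $\tilde U$ is entire, $\tilde U(0)=\frac12u_xJ$, and $\tilde U-\frac k2\sigma_3$ is bounded at infinity. Hence $\tilde U=U$.

By the first formula in (4.5), the expansion of $Y\sigma_3Y^{-1}$ at infinity satisfies (2.4), and so equals $W$. At zero, $Y\sigma_3Y^{-1}=S(u)+O(k)$. The second formula then shows that $\tilde V-V$ is bounded at zero and vanishes at infinity. Hence $\tilde V=V$.

Finally, let $\Psi^{(0)}$ be a fundamental solution of $\Psi_x=U^{(0)}\Psi$. Then $\Psi=\Phi\Psi^{(0)}$ satisfies $\Psi_x=U\Psi$ and $\Psi_t=V\Psi$, and (2.5) yields (1.1). ∎

We can now state the principal result.

**Theorem 4.4.** *Let $u^{(0)}$ be real with $u^{(0)}_x\in C_b^\infty(\mathbb R)$, and assume (1.2). For every $r\in\mathbb N_0$ and every $p$, the following are equivalent.*

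*(i) Problem (1.1) has a solution in $\mathcal B(\mathcal I)$ for some interval $\mathcal I\ni0$ of positive length.*

*(ii) The recursion (1.3), with $u=u^{(0)}$, has a solution in bounded real functions.*

*(iii) Problem (1.1) has a solution in $\mathcal B(\mathbb R)$.*

*In this case the solution is unique in each $\mathcal B(\mathcal I)$ and is given by (4.3) and (4.4).*

*Proof.* Lemma 4.1 shows that (i) implies (ii). Under (ii) and (1.2), the datum has order one and is therefore admissible. Theorem 4.3 gives (iii), and Lemma 4.2 gives uniqueness. Clearly (iii) implies (i). ∎

## 5. Quasi-periodic and algebro-geometric data

Let $\omega\in\mathbb R^d$ have rationally independent components. It is *Diophantine* if $|n\cdot\omega|\ge c|n|^{-\tau}$ for some $c,\tau>0$ and all $n\in\mathbb Z^d\setminus\{0\}$. Let $\varphi\colon\mathbb R^d\to\mathbb R$ be smooth, with $e^{i\varphi}$ defined on the torus $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$. We write $\langle\cdot\rangle$ for the mean over $\mathbb T^d$.

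**Theorem 5.1.** *Let $u^{(0)}(x)=\varphi(\omega x)$ with $\langle e^{i\varphi}\rangle\ne0$.*

*(i) Suppose that $\omega$ is Diophantine. Then (1.1) has a solution in some $\mathcal B(\mathcal I)$ if and only if $\langle\sin\varphi\rangle=0$. The solution is then unique and global. It has the form $u(x,t)=\varphi(\omega x,t)$ with $e^{i\varphi}\in C^\infty(\mathbb T^d\times\mathbb R)$.*

*(ii) Suppose that $\omega$ is not Diophantine. Then there are $\varphi\in C^\infty(\mathbb T^d)$, arbitrarily small and with $\langle\sin\varphi\rangle=0$, for which no equation of the hierarchy has a solution in any $\mathcal B(\mathcal I)$.*

*Proof.* (i) By Lemma 4.1, $\sin u^{(0)}$ must have a bounded primitive, so $\langle\sin\varphi\rangle=0$ is necessary. Assume it. Then $\langle\cos\varphi\rangle\ne0$. By unique ergodicity, the family $\varphi(s+\omega x)$, $s\in\mathbb R^d$, satisfies (1.2) uniformly in $s$.

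We solve (1.3) on $\mathbb T^d$, with $\omega\cdot\nabla$ in place of $\partial_x$. Each equation has a smooth solution, unique up to a constant, provided its right-hand side has mean zero. For $m_1$ this holds by assumption. The right-hand side of the equation for $m_{j+1}$ contains $m_j$ only through $-m_j\cos\varphi$. The free constant in $m_j$ can therefore be chosen to make its mean zero.

So the family has order one. Theorem 4.3 gives solutions $u(x,t;s)$ that are smooth in all variables. By uniqueness, $u(x,t;s)=u(0,t;s+\omega x)$, and $e^{iu}$ is periodic in $s$. Put $\varphi(s,t)=u(0,t;s)$.

(ii) Choose $n_j\in\mathbb Z^d$ with $2\le|n_1|<|n_2|<\cdots$ and $|n_j\cdot\omega|\le|n_j|^{-2j}$. For small $\gamma>0$ set

$$\varphi(s)=\arcsin\Big(\gamma\sum_{j\ge1}|n_j|^{-j}\cos(n_j\cdot s)\Big).$$

A bounded primitive of $\sin\varphi(\omega x)$ would have Fourier–Bohr coefficients of modulus at least $\frac\gamma2|n_j|^j$, which is impossible. Now apply Lemma 4.1. ∎

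For example, $u^{(0)}=a\sin x+a'\sin(\sqrt2\,x)$ gives a unique global solution of every equation of the hierarchy whenever the real numbers $a,a'$ are not zeros of the Bessel function $J_0$.

By Remark 2.2, the real algebro-geometric data of [GH97] are the real solutions on $\mathbb R$ of

$$\mathcal P_{p_*}(u)_x+\sin u=0,\tag{5.1}$$

where $p_*=ak^{2n-1}+\cdots$ is real and odd, $a\ne0$, and $n\ge1$. By (2.5), equation (5.1) is equivalent to $\mathcal V_x=[U,\mathcal V]$ for

$$\mathcal V=S(u)+k(p_*W)_+ .$$

Then $\mathcal V^2=\mathcal R(k)I$, where $\mathcal R$ is an even polynomial, independent of $x$, with $\mathcal R(0)=1$. We make no assumption on the zeros of $\mathcal R$.

**Theorem 5.2.** *Let $u^{(0)}$ be a real solution of (5.1). For every $p$, problem (1.1) has exactly one solution in each $\mathcal B(\mathcal I)$, and this solution is global. For all $t$, the function $u(\cdot,t)$ solves (5.1) with the same $p_*$ and the same $\mathcal R$.*

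*Proof.* For imaginary $k$ the matrix $\mathcal V$ is Hermitian with norm $\mathcal R^{1/2}$. Its coefficients are therefore bounded in $x$. The coefficient of $k^{2n-1}$ is $au^{(0)}_xJ$, so $\mathcal V_x=[U,\mathcal V]$ bounds all their derivatives as well. In particular $u_x^{(0)}\in C_b^\infty(\mathbb R)$.

We have $R(u^{(0)})^{-1}\mathcal VR(u^{(0)})=\sigma_3+O(k)$ at zero and $\mathcal V=ak^{2n}(\sigma_3+O(1/k))$ at infinity. In fixed discs about the punctures, these matrices thus have holomorphic eigenvectors $(1,m^0)^\top$ and $(1,m^\infty)^\top$, respectively. The eigenvalues are the branches $y$ of $\mathcal R^{1/2}$ with $y(0)=1$ and $y\sim ak^{2n}$. Eigenlines of $\mathcal V$ are invariant under $\Psi_x=U\Psi$, so $m^0$ and $m^\infty$ solve the Riccati equations.

Hence $u^{(0)}$ is admissible, and by Lemma B.1 it has order $\ell$ for some $\ell$. Existence and uniqueness follow from Theorem 4.3 and Lemma 4.2.

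In the construction of $\mathcal N$ we may now take $\mu=m$ near both punctures. There $Y$ is holomorphic and $\mathcal N^{-1}\mathcal V\mathcal N=y\sigma_3$. Thus $\mathcal V(t)=\Phi\mathcal V\Phi^{-1}$ equals $yY\sigma_3Y^{-1}$ near $0$ and $\infty$. It is therefore a polynomial in $k$, with value $S(u)$ at zero and expansion $yW$ at infinity.

Taking $t=0$ shows that $y=kp_*+O(1)$ at infinity. Consequently $\mathcal V(t)=S(u)+k(p_*W)_+$ for all $t$. Since $\Phi_x=U\Phi-\Phi U^{(0)}$, we have $\mathcal V(t)_x=[U,\mathcal V(t)]$, which is (5.1). Finally, $\mathcal V(t)^2=\mathcal RI$. ∎

**Remark 5.3.** For real data, the persistence of the stationary equation assumed in [GH97, Sect. 4] is thus a consequence of the evolution equation. Where the curve is nonsingular and the divisors are nonspecial, (4.4) is the solution represented there by theta functions.

## Appendix A. Solvability of the integral equation

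Let $\mathcal X$ be the Banach space of continuous row vector functions on the Riemann sphere. Let $\mathcal Q_M$ be the set of measurable $2\times2$ matrix functions with $Q^\dagger=Q$ and $\|Q(k)\|\le M(1+|k|)^{-3}$. Put

$$(T_Qf)(k)=\frac1\pi\iint_{\mathbb C}\frac{f(k')Q(k')}{k-k'}\,d^2k' .$$

**Lemma A.1.** *For $Q\in\mathcal Q_M$ the operator $1-T_Q$ is invertible on $\mathcal X$. The norm of its inverse is bounded by a constant depending only on $M$.*

*Proof.* The functions $T_Qf$ with $\|f\|\le1$ and $Q\in\mathcal Q_M$ are uniformly Hölder continuous and are bounded by $CM(1+|k|)^{-1}$. They form a precompact subset of $\mathcal X$. In particular, $T_Q$ is compact.

Suppose that $f=T_Qf$. Then $f\in W^{1,4}_{\rm loc}$, $\bar\partial f=fQ$, and $\bar\partial f^\dagger=-Qf^\dagger$. So $ff^\dagger$ is entire and vanishes at infinity, hence identically. On the imaginary axis $ff^\dagger=|f|^2$, so $f$ vanishes there.

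On any sufficiently small disc, a Neumann series gives an invertible continuous matrix solution of $\bar\partial G=GQ$, and $fG^{-1}$ is holomorphic on that disc. The set of nonisolated zeros of $f$ is therefore open and closed, and $f=0$. The Fredholm alternative gives invertibility.

If the uniform bound failed, there would be $Q_j\in\mathcal Q_M$ and unit vectors $f_j$ with $f_j-T_{Q_j}f_j\to0$. Along a subsequence, $f_j\to f$ in $\mathcal X$ and $Q_j\to Q\in\mathcal Q_M$ in the weak-\* topology of $L^\infty$. Then $f=T_Qf$ and $\|f\|=1$, a contradiction. ∎

## Appendix B. The order of algebro-geometric data

**Lemma B.1.** *Every real solution of (5.1) has order $\ell$ for some $\ell\in\mathbb N$.*

*Proof.* We use the bounds on $\mathcal V$ and the function $m^0$ from the proof of Theorem 5.2, and put $b=b_{U^0}(m^0)$. Write $\mathcal V=A_n\sigma_3+B_n\sigma_1+D_nJ$. Let $\mathcal K$ be the component of the compactified and desingularized curve $y^2=\mathcal R(k)$ that contains $P_0=(0,1)$.

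In the coordinates $\xi=\Psi_1-i\Psi_2$ and $\eta=\Psi_1+i\Psi_2$, the equation $\Psi_x=U\Psi$ gives $\xi_x=-\frac i2u_x\xi+\frac k2\eta$. The eigenline of $\mathcal V$ at $P=(k,y)$ is

$$\eta=\varrho\,\xi,\qquad\varrho(P,x)=\frac{y+iD_n}{A_n-iB_n}.$$

The function $\varrho(\cdot,x)$ has at most $4n$ poles on $\mathcal K$. At the points over $k=\infty$ it is holomorphic, with values $\pm1$ independent of $x$.

Let $\xi(P,x)$ be the first component of the solution with $(\xi,\eta)=(1,\varrho(P,0))$ at $x=0$. It is meromorphic over $k\in\mathbb C$ and has at most $4n$ poles. Near the points at infinity it is the exponential of $\pm kx/2$ plus a holomorphic function. By the residue theorem for $d\xi/\xi$, it has as many zeros as poles.

Choose a real function $h$, harmonic on the finite part of $\mathcal K$, such that $h\mp\frac12\operatorname{Re}k$ is harmonic at the points at infinity. Up to a constant $c(x)$, the function $\ln|\xi|-xh$ is a sum of at most $4n$ differences of Green functions of $\mathcal K$. Hence $\ln|\xi|-xh-c(x)$ is bounded in $L^1(\mathcal K)$, uniformly in $x$.

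On a fixed disc about $P_0$, the solution is a multiple of $R(u)(1,m^0)^\top\exp\big(\frac12\int_0^xb\big)$. So $\ln|\xi|-\frac12\operatorname{Re}\int_0^xb$ is uniformly bounded there. The harmonic functions

$$\tfrac12\operatorname{Re}\int_0^xb-xh-c(x)$$

are therefore bounded in $L^1$ on this disc, and each of their Taylor coefficients is bounded in $x$. Writing $h=h(P_0)+\operatorname{Re}\sum_{j\ge1}h_jk^j$, we conclude that $\int_0^xb_j-2h_jx$ is bounded for every $j$. Since $h$ is not constant, there is a first index $\ell$ with $h_\ell\ne0$. This $\ell$ satisfies Definition 3.1. ∎
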